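\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,bm,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp tails for the binary-ternary Boltzmann equation]{Sharp exponential moments and high-energy tails for the binary-ternary Boltzmann equation}
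\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-energy tails of solutions to the homogeneous binary-ternary Boltzmann equation with angular cutoff and potential rate $\gamma\in(0,2)$. For every datum of finite energy, the moment with weight $\exp\min\{\kappa t|v|^\gamma,a|v|^2\}$ is bounded uniformly in time if $\kappa<\nu_\infty$ and $a<1/(2T)$. Here $\nu_\infty|v|^\gamma$ is the collision frequency of a fast particle and $T$ is the temperature. Both thresholds are optimal, and matching lower bounds give the logarithmic asymptotics of the tail. Exponential moments of order $s<2$ propagate with no loss of rate. Examples show that the cases $\kappa=\nu_\infty$, $\gamma=2$ and $s=2$ cannot be included. We also prove well-posedness in the energy space and convergence to equilibrium, uniformly over all data with given mass, momentum and energy.
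\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The binary-ternary Boltzmann equation models a gas whose particles collide both in pairs and in triples. It was derived from particle dynamics by Ampatzoglou and Pavlovi\'c \cite{AP1,AP2}, and the inhomogeneous problem has been solved near vacuum \cite{AGPT1} and near equilibrium \cite{HXX}. We consider the spatially homogeneous problem
\begin{equation}\label{eq}
\partial_tf=Q[f]:=Q_2(f,f)+Q_3(f,f,f),\qquad f(0)=f_0,\qquad v\in\R^d,\ d\ge2 .
\end{equation}
The two operators have integrable angular kernels and potential rates $\gamma_2,\gamma_3\in[0,2]$, with $\gamma=\max\{\gamma_2,\gamma_3\}>0$. The classical Boltzmann equation is the case $Q_3=0$.

The tail of $f$ is measured by the exponential moments $\int f(t,v)e^{z|v|^s}dv$, of order $s$ and rate $z$. Such a moment is \emph{generated} if it is finite for $t>0$ whenever $f_0$ has finite energy. It is \emph{propagated} if it stays bounded whenever it is initially finite.

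For the classical equation, Bobylev \cite{Bo} proved that Gaussian moments propagate after a reduction of the rate; see also \cite{BGP,GPV}. Generation was obtained for order $\gamma/2$ in \cite{Mo}, and for order $\gamma$ by Lu and Mouhot \cite{LM1} and by Alonso, Ca\~nizo, Gamba and Mouhot \cite{ACGM}. We refer to \cite{AG} for a later treatment and to \cite{Fo} for non-cutoff kernels. Ampatzoglou, Gamba, Pavlovi\'c and Taskovi\'c \cite{AGPT} extended this theory to \eqref{eq}. They showed that, for some $a_1>0$,
\begin{equation}\label{old}
\sup_{t\ge0}\int f(t,v)\,e^{a_1\min\{1,t\}\br v^\gamma}dv<\infty,\qquad \br v=(1+|v|^2)^{1/2},
\end{equation}
that moments of order $s\in(0,2]$ propagate at a reduced rate, and that \eqref{eq} is well-posed for data with $2+\e$ moments. In all these results the rate is a small constant produced by the proof.

Our aim is to find the true rates. Two effects limit them. A fast particle avoids all collisions up to time $t$ with probability about $e^{-\nu_\infty t|v|^\gamma}$, where $\nu_\infty$ is the explicit constant \eqref{nuinf}. The equilibrium of temperature $T$ has tail $e^{-|v|^2/(2T)}$. We show that for $\gamma<2$ there is no other limitation.
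\begin{itemize}
\item The weight in \eqref{old} can be replaced by $\exp\min\{\kappa t|v|^\gamma,a|v|^2\}$, for any $\kappa<\nu_\infty$ and $a<1/(2T)$. The bound depends on $f_0$ only through the conserved quantities (Theorem \ref{main}).
\item Moments of order $s<2$ propagate, uniformly in time, at their initial rate (Theorem \ref{main}).
\item If $f_0$ has, for instance, a polynomial tail, then uniformly in $t\ge t_0>0$,
\[
-\log\int_{|v|>R}f(t,v)\,dv\sim\min\Big\{\nu_\infty tR^\gamma,\frac{R^2}{2T}\Big\}\quad\text{as }R\to\infty
\]
(Corollary \ref{tail}).
\end{itemize}
To our knowledge these statements are new even for the classical equation. Theorem \ref{opt} shows that none of the strict inequalities in them can be relaxed. We also remove the $\e$ from the well-posedness theorem of \cite{AGPT}.

The proof has three phases.
\begin{enumerate}
\item An exponential moment cannot cross a given level $K$ as long as its part in a ball $\{|v|\le R\}$ stays below $K-1$. The radius $R$ is independent of the rates $z$ and $a$ (Proposition \ref{barrier}). The time-dependent weight and the continuity argument come from \cite{ACGM}. The smallness of the gain term is a form of the Povzner lemma of \cite{Bo,BGP}, extended to ternary collisions in \cite{AGPT}. We do not expand the weight into polynomial moments, and this lets us keep the full strength of the loss term.
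\item To control the ball with the optimal $a$, we prove uniform convergence to equilibrium without assuming finite entropy. For the classical equation such results are due to Abrahamsson \cite{Ab} and to Lu and Mouhot \cite{LM2}, who obtain an exponential rate. We borrow from them the idea that iterated collisions create integrability.
\item For the lower bound we spread positivity through the gain term, as Pulvirenti and Wennberg do \cite{PW}. We arrange the iteration so that the temperature does not decrease.
\end{enumerate}

\subsection*{Organization of the paper.} Section \ref{s2} contains the notation and the statements. Sections \ref{s3} and \ref{s4} give estimates on angular averages and on the collision operator. Well-posedness is proved in Section \ref{s5}, convergence to equilibrium in Section \ref{s6}, and the moment bounds in Section \ref{s7}. Section \ref{s8} contains the lower bounds and the counterexamples.

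\section{Notation and main results}\label{s2}

\subsection{Vocabulary}
We write $\|f\|_{L^1_k}=\int|f|\br v^kdv$, and $m_k[f]=\|f\|_{L^1_k}$ if $f\ge0$. A collision of $n\in\{2,3\}$ particles turns $V=(v_1,\dots,v_n)$ into $V'=(v_1',\dots,v_n')$. The collision laws and kernels are those of \cite{AGPT}. For $n=2$, $\omega\in\Sp^{d-1}$ and $u=v_2-v_1$,
\[
V'=V+(u\cdot\omega)(\omega,-\omega),\qquad B_2=|u|^{\gamma_2}b_2(\hat u\cdot\omega).
\]
For $n=3$, $\bm\omega=(\omega_1,\omega_2)\in\Sp^{2d-1}$, $\bm u=(v_2-v_1,v_3-v_1)$ and $|\tilde{\bm u}|^2=\sum_{i<j}|v_i-v_j|^2$,
\[
V'=V+\frac{\bm u\cdot\bm\omega}{1+\omega_1\cdot\omega_2}(\omega_1+\omega_2,-\omega_1,-\omega_2),\qquad
B_3=|\tilde{\bm u}|^{\gamma_3-\theta_3}|\bm u\cdot\bm\omega|^{\theta_3}\phi(\omega_1\cdot\omega_2).
\]
Here $b_2\ge0$ is even, $\|b_2\|:=\int b_2(\hat u\cdot\omega)d\omega<\infty$, $0\le\phi\in L^\infty$, $\theta_3\ge0$ and $\gamma_2,\gamma_3\in[0,2]$. One kernel may vanish a.e., and its rate $\gamma_n$ is then set to zero. We assume $\gamma=\max\{\gamma_2,\gamma_3\}>0$. The collision operator is given by
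\[
\int Q[f]\varphi\,dv=\frac12\iint B_2f^{\otimes2}\sum_{i=1}^2\big(\varphi(v_i')-\varphi(v_i)\big)d\omega\,dV
+\iint B_3f^{\otimes3}\sum_{i=1}^3\big(\varphi(v_i')-\varphi(v_i)\big)d\bm\omega\,dV .
\]
Any other normalization of the ternary term can be absorbed in $\phi$.

\subsection{Definition of solutions}
We use the notion of solution of \cite{AGPT}.
\begin{definition}
A solution of \eqref{eq} is a nonnegative function in
\[
C([0,\infty),L^1_2)\cap C^1((0,\infty),L^1_2)\cap L^1_{loc}((0,\infty),L^1_{2+\gamma})
\]
that satisfies \eqref{eq} and conserves mass, momentum and energy.
\end{definition}
Mass $\rho>0$ is reduced to mass one by replacing $(f,b_2,\phi)$ with $(f/\rho,\rho b_2,\rho^2\phi)$, and the momentum is removed by a translation. For $T>0$ let
\[
\mathcal P_T=\Big\{f_0\ge0:\ \int f_0\,(1,v,|v|^2)\,dv=(1,0,dT)\Big\},\qquad M(v)=(2\pi T)^{-d/2}e^{-|v|^2/(2T)} .
\]
With $\hat v$ any unit vector, put
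\begin{equation}\label{nuinf}
\nu_\infty=\one_{\gamma_2=\gamma}\|b_2\|+\one_{\gamma_3=\gamma}\,2^{\frac{\gamma-\theta_3}2}\int_{\Sp^{2d-1}}\big(|\hat v\cdot(\omega_1+\omega_2)|^{\theta_3}+2|\hat v\cdot\omega_1|^{\theta_3}\big)\phi(\omega_1\cdot\omega_2)\,d\bm\omega>0 .
\end{equation}

\subsection{Main results}
Below, $f$ is the solution with datum $f_0\in\mathcal P_T$; it exists and is unique by Theorem \ref{wp}. The first theorem covers generation ($z=0$, $K_0=1$) and propagation together.

\begin{theorem}\label{main}
Let $s\in(0,2]$, $z\ge0$ and $0\le\kappa<\nu_\infty$. Suppose that $\int f_0e^{z|v|^s}dv\le K_0$, and set
\[
\mathcal E_a(t)=\int f(t,v)\exp\min\big\{z|v|^s+\kappa t|v|^\gamma,\ a|v|^2\big\}\,dv .
\]
\begin{itemize}
\item[(a)] There is $a_*>0$ such that $\mathcal E_{a_*}(t)\le K_0+2$ for all $t\ge0$.
\item[(b)] If $s<2$, then $\int f(t,v)e^{z|v|^s}dv\le C$ for all $t\ge0$.
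\item[(c)] Let $s<2$ and $0<a<1/(2T)$. If $\gamma<2$, then $\mathcal E_a(t)\le C$ for all $t\ge0$. If $\gamma=2$, this holds for all $t$ outside a compact subinterval of $(0,\infty)$.
\end{itemize}
The constants and the interval depend only on $d$, the kernels, $T$, $s$, $z$, $K_0$, $\kappa$ and, in (c), on $a$.
\end{theorem}

Parts (a) and (b) do not use the vanishing of the momentum. Part (a) already implies \eqref{old} and the propagation, at some positive rate, of every order $s\in(0,2]$. The next theorem gives the bounds in the opposite direction.

\begin{theorem}\label{lower}
The following hold, with constants independent of $f_0\in\mathcal P_T$.
\begin{itemize}
\item[(a)] $\sup_{f_0\in\mathcal P_T}\|f(t)-M\|_{L^1}\to0$ as $t\to\infty$.
\item[(b)] For every $\e>0$, $f(t,v)\ge f_0(v)\exp\big(-t[(\nu_\infty+\e)|v|^\gamma+C_\e]\big)$ for $t\ge0$ and a.e.\ $v$.
\item[(c)] For every $\theta\in(0,T)$ there are $c,t_1>0$ such that $f(t,v)\ge ce^{-|v|^2/(2\theta)}$ for $t\ge t_1$ and a.e.\ $v$.
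\end{itemize}
\end{theorem}

Let $z_s(t)=\sup\{z\ge0:\int f(t)e^{z|v|^s}dv<\infty\}$ be the critical rate of order $s$.

\begin{corollary}\label{tail}
Let $\gamma<2$.
\begin{itemize}
\item[(a)] For $t>0$, we have $z_s(t)=\infty$ if $s<\gamma$, $\ z_\gamma(t)=z_\gamma(0)+\nu_\infty t$, and $z_s(t)=z_s(0)$ if $\gamma<s<2$.
\item[(b)] If $f_0(v)\ge\exp(-o(|v|^\gamma))$ as $|v|\to\infty$, then for every $t_0>0$,
\[
\lim_{R\to\infty}\ \sup_{t\ge t_0}\left|\frac{-\log\int_{|v|>R}f(t,v)\,dv}{\min\{\nu_\infty tR^\gamma,\ R^2/(2T)\}}-1\right|=0 .
\]
\end{itemize}
\end{corollary}

Each restriction in Theorem \ref{main}(b),(c) is necessary.

\begin{theorem}\label{opt}
Take $z=0$ and $a>0$ in the definition of $\mathcal E_a$.
\begin{itemize}
\item[(a)] Let $\gamma<2$. If $\kappa>\nu_\infty$ and $z_\gamma(0)=0$, then $\mathcal E_a(t)=\infty$ for all $t>0$. If $\kappa>0$ and $a\ge1/(2T)$, then $\mathcal E_a(t)\to\infty$ as $t\to\infty$, for every $f_0$.
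\item[(b)] Let $B_2=|u|$, $B_3=0$ and $\kappa=\nu_\infty$. If some polynomial moment of $f_0$ is infinite, then $\mathcal E_a(t)=\infty$ for all $t>0$.
\item[(c)] Let $\gamma<2$ and $t_0>0$. There is a bounded, compactly supported $f_0\in\mathcal P_T$ such that $\int f(t)e^{a|v|^2}dv=\infty$ for all $t\ge t_0$.
\item[(d)] There are a kernel with $\gamma=2$, a solution, and parameters $\kappa<\nu_\infty$, $a<1/(2T)$, $t>0$ for which $\mathcal E_a(t)=\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{wp}
Let $0\le f_0\in L^1_2$ have mass one. Then \eqref{eq} has a unique solution. It depends continuously on $f_0$ in $L^1_2$, locally uniformly in time. For every $k>2$ it belongs to $C^1((0,\infty),L^1_k)$ and satisfies
\begin{equation}\label{poly}
m_k[f(t)]\le C_k\max\{1,t^{(2-k)/\gamma}\},
\end{equation}
where $C_k$ depends on $f_0$ only through an upper bound for $m_2[f_0]$. If all moments of $f_0$ are finite, then $f\in C^1([0,\infty),L^1_k)$ for all $k$.
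\end{theorem}

\begin{remark}
Theorem \ref{lower}(a) is proved by compactness, so the constants in Theorems \ref{main}(c) and \ref{lower}(c) are not explicit. We do not identify the best Gaussian rate for $s=2$, or at intermediate times for $\gamma=2$.
\end{remark}

\section{Angular averaging estimates}\label{s3}

\subsection{A common form for the two collision laws}
Let $X_n=\{V\in\R^{nd}:\sum v_i=0\}$, of dimension $d_n=(n-1)d$. Let $S_n$ be its unit sphere, with uniform probability $de$. Let $\Pi$ be the orthogonal projection onto $X_n$, and put $\xi=\Pi V/|\Pi V|$ and $\bar v=\frac1n\sum v_i$. Then $|u|^2=2|\Pi V|^2$ and $|\tilde{\bm u}|^2=3|\Pi V|^2$. Both collision laws are reflections,
\[
V'=V-2(V\cdot e)e,\qquad e=(e_1,\dots,e_n)\in S_n,
\]
where $e$ is the unit vector along $(\omega,-\omega)$ or $(\omega_1+\omega_2,-\omega_1,-\omega_2)$. The maps $\omega\mapsto e$ and $\bm\omega\mapsto e$ are diffeomorphisms of spheres. Therefore $\frac12B_2\,d\omega$ and $B_3\,d\bm\omega$ take the form $\B_n\,de$, with
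\[
\B_n(V,e)=|\Pi V|^{\gamma_n}\beta_n(|\xi\cdot e|)\,\psi_n(e),\qquad \int\beta_n(|\xi\cdot e|)\,de<\infty,\qquad 0\le\psi_n\in L^\infty .
\]
Moreover $\psi_2=1$, $\beta_3(r)=r^{\theta_3}$ and $\B_n(V',e)=\B_n(V,e)$. Put $\Lambda_n(V)=\int\B_n\,de$. For a nonzero kernel, $\PP_V$ and $\EE_V$ denote probability and expectation under $\B_n\,de/\Lambda_n$.

Let $\sigma_V$ be the uniform probability on the collision sphere $V-\Pi V+|\Pi V|S_n$. If $e$ makes the angle $\alpha$ with $\xi$, then $\Pi V'$ makes the angle $2\alpha$ with $-\xi$. Since $\sin2\alpha=2\sin\alpha\cos\alpha$,
\begin{equation}\label{push}
\text{the image of }|\xi\cdot e|^{d_n-2}de\text{ under }e\mapsto V'\text{ is a constant multiple of }\sigma_V .
\end{equation}
Fix $n_0$ with $\gamma_{n_0}=\gamma$. Define a reduced kernel $\B^\circ\le\B_{n_0}$ by replacing $\beta_{n_0}(r)$ with $\min\{\beta_{n_0}(r),r^{d_{n_0}-2}\}$. By \eqref{push}, the image of $\B^\circ de$ is at most $C|\Pi V|^\gamma\sigma_V$.

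\subsection{The estimates}

\begin{lemma}\label{geo}
Let $I\subset\R$ and $A\subset\R^d$ be measurable, and let $\omega\in\Sp^{d-1}$.
\begin{itemize}
\item[(a)] $\sigma_V(v_i'\cdot\omega\in I)\le C(|I|/|\Pi V|)^{1/2}$.
\item[(b)] If $n=3$, then $\sigma_V(v_i'\in A)\le C|A|\,|\Pi V|^{-d}$. Hence $|\Pi V|^\gamma\sigma_V(v_i'\in A)\le C|A|^{\gamma/d}$.
\item[(c)] Let $n=2$ and $0<\alpha\le1$. Let $\mu$ be a measure on $\R^d$ with $\mu\{y:y\cdot\omega\in I\}\le L|I|^\alpha$ for all $\omega$ and $I$. Then $\int\sigma_{(y,w)}(v_i'\in A)\,\mu(dy)\le CL|A|^{\alpha/d}$ for every $w\in\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Under $\sigma_V$ we have $v_i'=\bar v+\sqrt{(n-1)/n}\,|\Pi V|\,y$, where $y$ consists of $d$ coordinates of a uniform point of $\Sp^{d_n-1}$. One such coordinate has density at most $C(1-x^2)^{-1/2}$, which gives (a). If $n=3$, then $y$ has the bounded density $c(1-|y|^2)^{(d-2)/2}$, which gives (b).

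In (c), by \eqref{push}, each $v_i'$ has the law of $w+((y-w)\cdot\omega)\omega$ under a measure bounded by $C\,d\omega$. With $A_\omega=\{r\in\R:w+r\omega\in A\}$, the integral is thus at most $CL\int|A_\omega|^\alpha d\omega$. Polar coordinates give $\int|A_\omega|^dd\omega\le C|A|$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{nonconc}
The following hold for each nonzero kernel $\B_n$, and for $\B^\circ$.
\begin{itemize}
\item[(a)] $|\Pi V|^{-\gamma_n}\Lambda_n(V)$ is a continuous positive function of $\xi$. If $\chi$ is bounded and measurable on a collision sphere, then $V\mapsto\EE_V\chi(V')$ is continuous on that sphere.
\item[(b)] For every $\e>0$ there is $\delta\in(0,\frac14]$ such that $\PP_V(\min_j|v_j'|\le\delta|V|)\le\e$ whenever $\Pi V\ne0$. Outside this event, $\max_j|v_j'|^2\le(1-\delta^2)|V|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\xi_k\to\xi$, and choose orthogonal maps $O_k\to\mathrm{Id}$ of $X_n$ with $O_k\xi=\xi_k$. View $\chi$ as a function on $S_n$. After the substitution $e\to O_ke$, the integral to consider at $\xi_k$ is
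\[
\int\beta_n(|\xi\cdot e|)\,\psi_n(O_ke)\,\chi\big(O_k(\xi-2(\xi\cdot e)e)\big)\,de .
\]
Rotations act continuously on $L^1(S_n)$, so by \eqref{push} the last two factors converge in measure. Dominated convergence gives continuity. Positivity holds because either $\psi_n=1$ or $\beta_n>0$ a.e.

(b) Suppose $|v_j'|\le\delta|V|$. Then $|\bar v|\le\delta|V|+|\Pi V|$. Since $|V|\le\sqrt3|\bar v|+|\Pi V|$, this forces $|V|\le6|\Pi V|$. By Lemma \ref{geo}(a), the event therefore has $\sigma_V$-measure at most $C\sqrt\delta$. By \eqref{push} and (a), the density of $\PP_V$ with respect to $\sigma_V$ is bounded by a rotated copy of one fixed integrable function. So the $\PP_V$-probability tends to zero with $\delta$, uniformly in $V$. The last claim follows from $|V'|=|V|$.
\end{proof}

The next lemma is a Povzner estimate for exponential weights. The weights are truncated so as to grow polynomially.

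\begin{lemma}\label{povz}
Let $0<\eta\le1$ and $\e>0$. There is $k\ge1$ with the following property. Let $\Phi\ge0$ be concave and nondecreasing on $[0,\infty)$, with $\Phi(rx)\le r^\eta\Phi(x)$ for $0\le r\le1$. Then, for every $N>0$, the weight $w(v)=\min\{e^{\Phi(|v|^2)},(1+N|v|^2)^k\}$ satisfies
\[
\EE_V\sum_iw(v_i')\le\e\prod_iw(v_i)+3e^k .
\]
\end{lemma}

\begin{proof}
Let $\Psi(x)=\min\{\Phi(x),k\log(1+Nx)\}$ and $x=|V|^2$. If $\Psi(x)\le k$, the left side is at most $3e^k$. Otherwise $\Phi(x)>k$ and $Nx>1$. Take $\delta$ from Lemma \ref{nonconc}(b) for the probability $\e/6$. Then
\[
\Phi(x)-\Phi((1-\delta^2)x)\ge\eta\delta^2k,\qquad k\log\frac{1+Nx}{1+(1-\delta^2)Nx}\ge\frac{\delta^2k}2 .
\]
Hence $\Psi((1-\delta^2)x)\le\Psi(x)-\eta\delta^2k/2$, and the left side is at most $(\e/2+3e^{-\eta\delta^2k/2})e^{\Psi(x)}$. Choose $k$ so that the bracket is at most $\e$. Since $\Psi$ is concave and $\Psi(0)=0$, it is subadditive, so $e^{\Psi(x)}\le\prod_iw(v_i)$.
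\end{proof}

\section{Collision operator estimates}\label{s4}

In this section $f$ and $g$ are probability densities with $m_2\le E$, and constants may depend on $E$. We write $Q[f]=Q^+[f]-\nu[f]f$, where
\[
Q^+[f](v)=\sum_{n,i}\iint\B_n\,f^{\otimes n}(V')\,de\prod_{j\ne i}dv_j,\qquad
\nu[f](v)=\sum_{n,i}\int\Lambda_n(V)\prod_{j\ne i}f(v_j)\,dv_j ,
\]
and $v_i=v$ in the term with index $i$. We often use the bound $\Lambda_n\le C\sum_j\br{v_j}^\gamma$. It shows that $Q^+[f]$ and $\nu[f]f$ are Lipschitz maps from bounded subsets of $L^1_{k+2}$ to $L^1_k$. Every solution satisfies Duhamel's formula
\begin{equation}\label{duh}
f(t)=f(\tau)\,e^{-\int_\tau^t\nu[f]}+\int_\tau^te^{-\int_{t'}^t\nu[f]}\,Q^+[f(t')]\,dt',\qquad0\le\tau\le t .
\end{equation}

\begin{lemma}\label{freq}
For every $\e>0$, we have $\big|\nu[f](v)-\nu_\infty|v|^\gamma\big|\le\e|v|^\gamma+C_\e$.
\end{lemma}

\begin{proof}
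A kernel with $\gamma_n<\gamma$ contributes at most $C\br v^{\gamma_n}$. If $\gamma_n=\gamma$, then $\Lambda_n$ is continuous and homogeneous of degree $\gamma$. Replacing the velocities $v_j$, $j\ne i$, by zero therefore changes it by at most $\e|v|^\gamma+C_\e\sum_{j\ne i}|v_j|^\gamma$. The values after this replacement add up to $\nu_\infty|v|^\gamma$.
\end{proof}

\begin{lemma}\label{polylem}
For each integer $k\ge2$ and $f\in L^1_{2k+2}$, we have $\int Q[f]|v|^{2k}dv\le Cm_{2k}-c\,m_{2k+\gamma}$. For the kernels $\B_n\one_{|V|\le N}$, the same holds with $c=0$ and the same $C$.
\end{lemma}

\begin{proof}
Lemma \ref{nonconc}(b) with $\e=\frac12$ gives $\EE_V\sum_i|v_i'|^{2k}\le(1-\delta^2/2)|V|^{2k}$. Hence
\[
\EE_V\sum_i\big(|v_i'|^{2k}-|v_i|^{2k}\big)\le C\sum_{i\ne j}|v_i|^{2k-2}|v_j|^2-\frac{\delta^2}2\sum_i|v_i|^{2k} .
\]
Multiply by $\Lambda_nf^{\otimes n}$ and integrate. As $\Lambda_n\le C\sum_j\br{v_j}^2$, the first sum contributes at most $C(m_{2k}+m_{2k-2}m_4)$, and $m_{2k-2}m_4\le m_{2k}m_2$ by H\"older's inequality. Lemma \ref{freq} handles the second sum.
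\end{proof}

\begin{lemma}\label{stab}
If $f,g\in L^1_{2+\gamma}$, then
\[
\int(Q[f]-Q[g])\sgn(f-g)\br v^2dv\le C\|f-g\|_{L^1_2}+Cm_{2+\gamma}[f]\,\|f-g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $h=\min\{f,g\}$ and $\varphi=\sgn(f-g)\br v^2$. Then $f=h+(f-g)_+$ and $g=h+(f-g)_-$. So $f^{\otimes n}-g^{\otimes n}$ is a sum of terms
\[
\pm\prod_{i\in J}(f-g)_\pm(v_i)\prod_{j\notin J}h(v_j),\qquad\emptyset\ne J\subset\{1,\dots,n\},
\]
with the same sign throughout each term. On the support of such a term, $\pm\varphi(v_i)=\br{v_i}^2$ for $i\in J$. Conservation of energy then gives $\pm\sum_i(\varphi(v_i')-\varphi(v_i))\le2\sum_{j\notin J}\br{v_j}^2$. Multiply by $\Lambda_n\le C\sum_l\br{v_l}^\gamma$, integrate, and use $h\le f$.
\end{proof}

\section{Polynomial moments and global well-posedness}\label{s5}

For the classical equation, Theorem \ref{wp} is due to Mischler and Wennberg \cite{MW}. Step 2 below adapts the stability argument of Lu and Mouhot \cite{LM1}.

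\begin{proof}[Proof of Theorem \ref{wp}]
\emph{Step 1: data with all moments finite.} The kernels $\B_n\one_{|V|\le N}$ have bounded collision rates. Picard iteration gives global nonnegative solutions $f^N$ of the truncated equation, which conserve mass, momentum and energy. By Lemma \ref{polylem}, each moment of $f^N$ is bounded on bounded time intervals, uniformly in $N$. Since $\one_{|V|>N}\le|V|/N$, the function $f^N$ solves \eqref{eq} up to an error $O(1/N)$ in $L^1_2$.

Lemma \ref{stab} and Gronwall's lemma show that $f^N$ converges in $L^1_2$, locally uniformly in time. By interpolation it converges in every $L^1_k$. The limit is a solution in $C^1([0,\infty),L^1_k)$ for all $k$. By Lemma \ref{polylem} and H\"older's inequality, $y=1+\int f|v|^{2k}dv$ satisfies $y'\le Cy-cy^{1+\gamma/(2k-2)}$. This gives \eqref{poly} for even orders, and interpolation with $m_2$ gives the other orders.

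\emph{Step 2: stability.} Let $f$ be a solution satisfying \eqref{poly}, and let $g$ be any solution, both of mass one and with $m_2\le E$. Put
\[
D(t)=\sup_{[0,t]}\|f-g\|_{L^1_2},\qquad\varpi(\tau)=\int f_0\br v^2\min\{1,\tau\br v^2\}\,dv .
\]
By \eqref{duh}, $f(t)\ge f_0e^{-Ct\br v^2}$. As $m_2$ is conserved,
\[
\|f(t)-f_0\|_{L^1_2}=2\int(f_0-f(t))_+\br v^2dv\le C\varpi(t).
\]
The same argument applies to $g$, so $D(\tau)\le CD(0)+C\varpi(\tau)$. The Lipschitz property of $Q$ gives $\|f(t)-g(t)\|_{L^1}\le D(0)+CtD(t)$. Insert this in Lemma \ref{stab}, where $m_{2+\gamma}[f]\le C\max\{1,1/t\}$, and apply Gronwall's lemma from time $\tau$. For every $t$ and every $\tau\in(0,1]$ we obtain
\begin{equation}\label{modulus}
D(t)\le C(t)\big(D(0)\log(e/\tau)+\varpi(\tau)\big).
\end{equation}

\emph{Step 3: general data.} Approximate $f_0$ in $L^1_2$ by compactly supported probability densities. Their moduli $\varpi$ tend to zero uniformly as $\tau\to0$. By \eqref{modulus}, the solutions from Step 1 form a Cauchy sequence in $L^1_2$, locally uniformly in time. By \eqref{poly} they converge in every $L^1_k$, locally uniformly in $t>0$. The limit is a solution with the stated properties. Uniqueness and continuous dependence follow from \eqref{modulus}.
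\end{proof}

\section{Convergence to equilibrium}\label{s6}

In this section $f_0\in\mathcal P_T$ and $t\ge1$. All moments of $f(t)$ are then bounded, and no constant depends on $f_0$. Write $\nu=\nu[f(t)]$, and let $\nu^\circ$ be the collision frequency for the kernel $\B^\circ$ alone. We have $\int f(w)|v-w|^2dw=|v|^2+dT$ and $\int f(w)|v-w|^4dw\le C\br v^4$. H\"older's inequality then gives $\int f(w)|v-w|^\gamma dw\ge c\br v^\gamma$. With Lemma \ref{nonconc}(a), this yields
\begin{equation}\label{nub}
c_0\br v^\gamma\le\nu^\circ\le\nu\le C\br v^\gamma,\qquad\nu^\circ\ge c_1\nu,
\end{equation}
for some $c_0,c_1>0$.

\subsection{Gain of integrability and compactness}

\begin{lemma}\label{dec}
There are $q>1$ and $\lambda>0$ such that, for every $t_*\ge1$, the function $f(t_*)$ is the sum of a function of $L^q$ norm at most $C$ and a function of $L^1$ norm at most $Ce^{-\lambda t_*}$.
\end{lemma}

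\begin{proof}
\emph{Step 1: a linear gain operator.} If $n=2$ and $|\xi\cdot e|^2>\frac12$, let $(v_1^\sharp,v_2^\sharp)=(v_2',v_1')$. In all other cases let $v_i^\sharp=v_i'$. At each time define $\G$ by
\[
\int\varphi\,\G h\,dv=\sum_{n,i}\iint\B_n\,\varphi(v_i^\sharp)\,h(v_i)\prod_{j\ne i}f(t,v_j)\,de\,dV .
\]
Define $\G^\circ\le\G$ in the same way from $\B^\circ$ alone. Then $\G f=Q^+[f]$, $\int\G h=\int\nu h$ and $\int\G^\circ h=\int\nu^\circ h$. We claim that
\begin{equation}\label{L2}
\|\G h\|_{L^2}\le C\|\br v^\gamma h\|_{L^2}.
\end{equation}
Bound $|\Pi V|^{\gamma_n}$ by $C\prod_j\br{v_j}^\gamma$. By Minkowski's inequality we may then fix the velocities $v_j$, $j\ne i$.

For $n=2$, we have $|v_i^\sharp-v_j|=r|v_i-v_j|$, where $r\in[2^{-1/2},1]$ depends only on $|\hat u\cdot\omega|$. By rotation invariance about $v_j$, the image of $b_2\,d\omega\,dv_i$ under $v_i^\sharp$ is a constant multiple of Lebesgue measure, with constant at most $2^{d/2}\|b_2\|$. The resulting operator is bounded on $L^1$ and $L^\infty$, hence on $L^2$.

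For $n=3$ the angular kernel is bounded, and for fixed $e$ the map $v_i\mapsto v_i'$ is affine with determinant $1-2|e_i|^2$. The operator norm on $L^2$ is thus at most $C\int|1-2|e_i|^2|^{-1/2}de$. This is finite because $e_i$ has a bounded density. This proves \eqref{L2}.

\emph{Step 2: a contraction.} Let $0<\lambda<c_0$. Let $\|\cdot\|_p$ be the $L^p$ norm on $[1,t_*]\times\R^d$ for the measure $e^{-\lambda(t_*-t)}dt\,dv$. Define the positive operators
\[
\D J(t)=\int_1^te^{-\int_\tau^t\nu}J(\tau)\,d\tau,\qquad\K=\G\D,\qquad\K^\circ=\G^\circ\D,\qquad\mathcal R=\K^2-(\K^\circ)^2 .
\]
Since $\nu\ge c_0$, the substitution $y=\int_\tau^t\nu$ gives
\begin{equation}\label{wait}
\int_\tau^\infty e^{\lambda(t-\tau)}\,\nu\,e^{-\int_\tau^t\nu}\,dt\le\vartheta:=(1-\lambda/c_0)^{-1}.
\end{equation}
So $\|\K J\|_1=\|\nu\D J\|_1\le\vartheta\|J\|_1$ for $J\ge0$. By \eqref{nub}, $\br v^\gamma\D$ is bounded on $L^1$ and on $L^\infty$, hence on $L^2$. By \eqref{L2}, $\K$ and $\mathcal R$ are bounded on $L^2$, uniformly in $t_*$.

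For $J\ge0$ we have $\|\K^\circ J\|_1\ge c_1\|\K J\|_1$. Since $\mathcal R=\K(\K-\K^\circ)+(\K-\K^\circ)\K^\circ$, it follows that
\[
\|\mathcal RJ\|_1\le\vartheta\big(\|\K J\|_1-\|\K^\circ J\|_1\big)+(1-c_1)\vartheta\|\K^\circ J\|_1\le\vartheta^2(1-c_1^2)\|J\|_1 .
\]
Fix $\lambda$ so small that $\vartheta^2(1-c_1^2)<1$. By the Riesz--Thorin theorem, $\mathcal R$ is a strict contraction on $L^q$ for all $q\ge1$ close to $1$, uniformly in $t_*$.

\emph{Step 3: two reduced collisions regularize.} Let $J=Q^+[f]$ and $h=\D\G^\circ f$. By \eqref{duh}, $h\le\D J\le f$, and so $(\K^\circ)^2J\le\G^\circ h$. If $n_0=3$, Lemma \ref{geo}(b) gives $\int_A\G^\circ h\le\int_A\G^\circ f\le C|A|^{\gamma/d}$.

If $n_0=2$, let $\mu(dy)=\br y^\gamma h(t,y)\,dy$ and $\alpha=\min\{\gamma,\frac12\}$. By \eqref{nub} and Lemma \ref{geo}(a),
\[
\mu\{y\cdot\omega\in I\}\le C\sup_{\tau\ge1}\int f(\tau)^{\otimes2}(1+|V|)^\gamma|\Pi V|^\gamma\min\Big\{1,\frac{|I|}{|\Pi V|}\Big\}^{1/2}dV\le C|I|^\alpha .
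\]
Lemma \ref{geo}(c) then gives $\int_A\G^\circ h\le C|A|^{\alpha/d}$.

In both cases $\G^\circ h(t)$ is bounded in $L^1$ and, by taking for $A$ its level sets, in weak $L^p$ for some $p>1$. Hence $\|(\K^\circ)^2J\|_q\le C$ for $q>1$ close to $1$.

\emph{Step 4: conclusion.} Let $f^0(t)=f(1)e^{-\int_1^t\nu}$ and $J_0=\G f^0$. By \eqref{wait}, $\|J_0\|_1\le Ce^{-\lambda t_*}$. Formula \eqref{duh} reads $f=f^0+\D J$, so $J=J_0+\K J$. Iterating once, we obtain
\[
J=(1-\mathcal R)^{-1}(J_0+\K J_0)+(1-\mathcal R)^{-1}(\K^\circ)^2J=:J_1+J_2,
\]
with $\|J_1\|_1\le Ce^{-\lambda t_*}$ and $\|J_2\|_q\le C$. Since $\lambda<c_0\le\nu$, H\"older's inequality in time gives $\|\D J_i(t_*)\|_{L^p(\R^d)}\le C\|J_i\|_p$. The lemma follows from $f(t_*)=f^0(t_*)+\D J_1(t_*)+\D J_2(t_*)$.
\end{proof}

We use the following theorem of Lions \cite{Li}. If $B_2$ is a smooth function of $(|u|,|\hat u\cdot\omega|)$ with compact support in $(0,\infty)\times(0,1)$, then the binary gain term satisfies
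\[
\|Q_2^+(g,g)\|_{H^{(d-1)/2}}\le C\|g\|_{L^1}\|g\|_{L^2}.
\]

\begin{lemma}\label{comp}
If $f^j$ are solutions with data in $\mathcal P_T$ and $t_j\to\infty$, then $f^j(t_j)$ has a subsequence that converges in $L^1$.
\end{lemma}

\begin{proof}
First, $Q^+$ maps $\{g:0\le g\le K\one_{|v|\le K}\}$ to a precompact subset of $L^1$. For the binary term, approximate $B_2$ in $L^1_{loc}$ by kernels as in Lions' theorem, and apply Rellich's theorem. By Lemma \ref{geo}(b) and \eqref{push}, the ternary term is an integral operator acting on $g^{\otimes3}$, with a kernel in $L^1(\{\max_i|v_i|\le K\}\times\R^d)$. This kernel can be approximated in $L^1$ by kernels of finite rank.

By Lemma \ref{dec} and \eqref{poly}, the sequence $f^j(t_j-\tau)$ is uniformly integrable and tight for each $\tau\ge0$. It is also uniformly Lipschitz in $\tau$ with values in $L^1$. Along a subsequence, it therefore converges weakly in $L^1$ to some $g_\tau$, for every $\tau\ge0$. Tensor powers converge weakly as well. Hence $\nu[f^j(t_j-\tau)]\to\nu[g_\tau]$ pointwise and $Q^+[f^j(t_j-\tau)]\to Q^+[g_\tau]$ weakly.

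The last convergence is strong. Indeed, as $K\to\infty$ the truncations $\min\{f^j,K\}\one_{|v|\le K}$ approximate $f^j(t_j-\tau)$ in $L^1_2$, uniformly in $j$, so the first paragraph gives precompactness. Finally apply dominated convergence in \eqref{duh} on $[1,t_j]$, using $\nu\ge c_0$.
\end{proof}

\subsection{The entropy argument}
Let $H(g)=\int g\log g\,dv$.

\begin{lemma}\label{Hthm}
Let $g$ be a solution with datum in $\mathcal P_T$ that is bounded on $[0,1]$ in $L^q$ and in every $L^1_k$. If $H(g(1))\ge H(g(0))$, then $g(1)=M$.
\end{lemma}

\begin{proof}
Let $\tilde g=g+\e M$, $G=g^{\otimes n}(V)$ and $\tilde G=\tilde g^{\otimes n}(V)$. A prime denotes evaluation at $V'$. We have
\[
\sum_i|\log\tilde g(v_i')|\le\log\tilde G'+C_\e(1+|V|^2),\qquad G\log\tilde G'\le G\log G+\tilde G',
\]
and likewise without primes. So the gain and loss terms are integrable against $|\log\tilde g|$. The chain rule and the symmetry $V\leftrightarrow V'$ give
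\[
H(\tilde g(0))-H(\tilde g(1))=\frac12\sum_n\int_0^1\!\!\iint\B_n\,(G'-G)\log\frac{\tilde G'}{\tilde G}\,de\,dV\,dt .
\]
If $G'>G$ and $\tilde G'<\tilde G$, then
\[
(G'-G)\log(\tilde G/\tilde G')\le\tilde G'\log(\tilde G/\tilde G')\le\tilde G-\tilde G'\le\tilde G-G .
\]
By symmetry, the integrand is always at least $-\B_n(\tilde G-G+\tilde G'-G')$, whose integral is $O(\e)$. Let $\e\to0$ and use Fatou's lemma. The hypothesis then implies that, for a.e.\ $t$, we have $G'=G$ for a.e.\ $(V,e)$ with $\B_{n_0}>0$.

Fix such a time and take $n=n_0$. On almost every collision sphere, and for each rational $r$, the function $\chi=\one_{G>r}$ agrees a.e.\ with $\EE_V\chi(V')$. The latter is continuous by Lemma \ref{nonconc}(a), and the sphere is connected. So $\chi$, and hence $G$, is a.e.\ constant on the sphere. Thus $G$ is invariant under all orthogonal maps that fix $X_n^\perp$ pointwise, and so is its Fourier transform.

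We conclude by a classical Fourier argument (see \cite{Vi}). The invariance gives $\hat g(k+l)=\hat g(k)\hat g(l)$ for $k\perp l$. Differentiating at $l=0$, where $\nabla\hat g=0$, shows that $\hat g$ is radial. It is then an exponential function of $|k|^2$. So $g(t)=M$ for a.e.\ $t$, and $g(1)=M$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(a)]
Let $\mathcal A$ be the set of all $L^1$ limits of sequences $f^j(t_j)$ as in Lemma \ref{comp}. It is a nonempty compact subset of $L^1$, and is contained in $\mathcal P_T$. By Lemma \ref{dec} and \eqref{poly}, it is bounded in $L^q$ and in every $L^1_k$. In particular $H$ is continuous on $\mathcal A$. By Lemma \ref{comp} and continuous dependence, the flow at any fixed time maps $\mathcal A$ onto $\mathcal A$.

Write a maximizer of $H$ on $\mathcal A$ as $g(1)$, for a solution $g$ with values in $\mathcal A$. Lemma \ref{Hthm} gives $g(1)=M$. Since $M$ is the unique minimizer of $H$ on $\mathcal P_T$, we obtain $\mathcal A=\{M\}$. By Lemma \ref{comp}, this is the assertion.
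\end{proof}

\section{Generation and propagation of exponential moments}\label{s7}

The point of the next proposition is that $R$ does not depend on $z$, $a$ or $t_0$.

\begin{proposition}\label{barrier}
Given $K\ge2$, $s\in(0,2]$, $0\le\kappa<\nu_\infty$ and $E$, there is $R>0$ with the following property. Let $z\ge0$, $a>0$, $t_0\ge0$ and
\[
\Phi(t,x)=\min\{zx^{s/2}+\kappa(t-t_0)x^{\gamma/2},\ ax\}.
\]
Let $f$ be a solution of mass one with $m_2\le E$, such that all moments of $f(t_0)$ are finite. Suppose that
\[
\int f(t_0)e^{\Phi(t_0,|v|^2)}dv\le K,\qquad\sup_{t\ge t_0}\int_{|v|\le R}f(t)e^{a|v|^2}dv\le K-1 .
\]
Then $\int f(t)e^{\Phi(t,|v|^2)}dv\le K$ for all $t\ge t_0$.
\end{proposition}

\begin{proof}
The function $\Phi(t,\cdot)$ satisfies the hypotheses of Lemma \ref{povz} with $\eta=\min\{s,\gamma\}/2$. For an $\e$ to be chosen, let $k$ and $w=w(t,v)$ be given by that lemma. Set
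\[
Y(t)=\int fw\,dv\ge1,\qquad Y_\gamma(t)=\int fw\br v^\gamma dv .
\]
Since $w$ has polynomial growth and $0\le\partial_tw\le\kappa\br v^\gamma w$, the function $Y$ is locally Lipschitz on $[t_0,\infty)$.

Put $\rho=(\nu_\infty-\kappa)/2$. Lemma \ref{freq} gives $\nu[f]\ge(\kappa+\rho)\br v^\gamma-C$. Lemma \ref{povz} and the bound $\Lambda_n\le C\sum_j\br{v_j}^\gamma$ give $\int Q^+[f]w\,dv\le C\e Y^2Y_\gamma+Ce^k$. Therefore
\[
Y'\le(C\e Y^2-\rho)Y_\gamma+CY+Ce^k\quad\text{a.e.},
\]
where $C$ is independent of $\e,N,z,a$ and $t_0$. Choose $\e$ so that $4C\e K^2\le\rho/2$. This fixes $k$.

At any time when $K\le Y\le2K$, we have $Y_\gamma\ge R^\gamma\big(Y-\int_{|v|\le R}fw\,dv\big)\ge R^\gamma$. At almost every such time,
\[
Y'\le-\tfrac\rho2R^\gamma+2CK+Ce^k .
\]
Choose $R$ so that the right side is negative. As $Y(t_0)\le K$, the function $Y$ never exceeds $K$. Let $N\to\infty$ and use monotone convergence.
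\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take $R$ from Proposition \ref{barrier} with $K=K_0+2\ge3$, and let $a_*=R^{-2}\log2$. Then $\int_{|v|\le R}fe^{a_*|v|^2}dv\le2\le K-1$ at all times. If $z>0$, all moments of $f_0$ are finite and we apply the proposition with $t_0=0$. If $z=0$, we apply it with $t_0>0$ and let $t_0\to0$.

(b) For $s<2$ we have $z|v|^s\le\min\{z|v|^s,a_*|v|^2\}+C$. So (a) gives $\sup_t\int f(t)e^{z|v|^s}dv\le K_1$ for some $K_1$.

(c) Fix $\kappa_1\in(\kappa,\nu_\infty)$ and put $K=K_1+\int Me^{a|v|^2}dv+2$, which is finite because $a<1/(2T)$. Let $R$ correspond to $K$ and $\kappa_1$. By Theorem \ref{lower}(a), there is $t_0\ge1$, independent of $f_0$, such that $\int_{|v|\le R}f(t)e^{a|v|^2}dv\le K-1$ for $t\ge t_0$. Proposition \ref{barrier} gives
\[
\int f(t)\exp\min\{z|v|^s+\kappa_1(t-t_0)|v|^\gamma,\ a|v|^2\}\,dv\le K,\qquad t\ge t_0 .
\]
Hence $\mathcal E_a(t)\le K$ for $t\ge t_2:=\kappa_1t_0/(\kappa_1-\kappa)$.

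If $\gamma<2$ and $t\le t_2$, then $z|v|^s+\kappa t|v|^\gamma\le a_*|v|^2+C$. So $\mathcal E_a(t)\le e^C\mathcal E_{a_*}(t)$, and (a) applies. If $\gamma=2$, the same argument works whenever $\kappa t\le a_*/2$.
\end{proof}

\section{Lower bounds and optimality}\label{s8}

\subsection{Lower bounds}
Pointwise inequalities are understood for a.e.\ $v$.

\begin{lemma}\label{spread}
Let $\theta>0$. There are $K\ge1$, $\delta\in(0,1)$ and $C$, independent of $f_0\in\mathcal P_T$, with the following property. Let $R\ge2$, and suppose that
\begin{equation}\label{gl}
f(t,v)\ge Ke^{-|v|^2/(2\theta)}
\end{equation}
for $R\le|v|\le R/\delta$ and $\tau\le t\le\tau'$. Then \eqref{gl} holds for all $|v|\ge R$ and $\tau+CR^{-\gamma}\le t\le\tau'$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{nonconc}(b) with $\e=\frac12$, and let $\ell=(1-\delta^2/4)^{-1}$ and $n=n_0$. Suppose that \eqref{gl} holds for $R\le|v|\le r$ and $t\in[\tau_r,\tau']$, where $r\ge R/\delta$. Let $r\le|v|\le\ell r$. In $Q^+[f](v)$ keep only the collisions with $v_1=v$ and $|v_j|\le1$ for $j\ge2$. For these, $\Lambda_n\ge c|v|^\gamma$ and $|V|^2\le|v|^2+2$.

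With $\PP_V$-probability at least $\frac12$, every outgoing velocity satisfies
\[
R\le\delta|V|\le|v_j'|\le\big((1-\delta^2)(|v|^2+2)\big)^{1/2}\le|v|/\ell\le r ,
\]
where we used $|v|\ge2/\delta$. On this event $f^{\otimes n}(V')\ge K^ne^{-|V|^2/(2\theta)}$. Hence $Q^+[f](v)\ge cK^2|v|^\gamma e^{-|v|^2/(2\theta)}$.

Since $\nu[f](v)\le Cr^\gamma$, formula \eqref{duh} over a time $r^{-\gamma}$ gives $f(t,v)\ge c'K^2e^{-|v|^2/(2\theta)}$ for $t\in[\tau_r+r^{-\gamma},\tau']$. The constant $c'$ is independent of $K$, $R$ and $r$. Take $K=\max\{1,1/c'\}$. Then \eqref{gl} extends from radius $r$ to radius $\ell r$, with a delay $r^{-\gamma}$. Iterating, the delays sum to at most $CR^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b),(c)]
Part (b) follows from \eqref{duh} and Lemma \ref{freq}.

For (c), we first find $c_2>0$ such that, for every $\rho$, we have $f(t)\ge c_2M$ on $\{|v|\le\rho\}$ for all $t\ge t(\rho)$. Let $A_t=\{|y|\le\rho+2:f(t,y)<M(y)/2\}$. By part (a), $|A_t|\to0$ uniformly in $f_0$. Let $|v|\le\rho$ and $n=n_0$. In $Q^+[f](v)$ keep only the kernel $\B^\circ$ and the collisions with $v_1=v$ and $|v_j|\le1$ for $j\ge2$. Their total measure under $\B^\circ de\,dv_2\cdots dv_n$ is at least $c\br v^\gamma$.

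Those with some $v_j'\in A_t$ have measure at most $C_\rho|A_t|^{\gamma/d}$ if $n=3$, by Lemma \ref{geo}(b). If $n=2$ they have measure at most $C_\rho|A_t|^{1/d}$, by Lemma \ref{geo}(c) with $\mu$ the Lebesgue measure on the unit ball. For all the remaining collisions,
\[
f^{\otimes n}(V')\ge\tfrac18M^{\otimes n}(V')=\tfrac18M^{\otimes n}(V)\ge cM(v).
\]
So $Q^+[f](v)\ge c\br v^\gamma M(v)$ for large $t$, with $c$ independent of $\rho$. Formula \eqref{duh} over a unit time, with $\nu[f]\le C\br v^\gamma$, proves the claim.

Take $K$ and $\delta$ from Lemma \ref{spread}. Since $\theta<T$, there is $R\ge2$ such that $c_2M(v)\ge Ke^{-|v|^2/(2\theta)}$ for $|v|\ge R$. Use the claim with $\rho=R/\delta$, and then Lemma \ref{spread}. This gives (c) for $|v|\ge R$. For $|v|\le R$ it follows from the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tail}]
(a) For fixed $t$, and $s,\gamma<2$, the minimum in $\mathcal E_{a_*}(t)$ differs from its first entry by a bounded function. So Theorem \ref{main}(a) gives the lower bounds on $z_s(t)$. Theorem \ref{lower}(b) gives the upper bounds.

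(b) Theorem \ref{main}(c) gives $\int_{|v|>R}f(t)\,dv\le C\exp(-\min\{\kappa tR^\gamma,aR^2\})$ for all $\kappa<\nu_\infty$ and $a<1/(2T)$. Conversely, integrate the bounds of Theorem \ref{lower}(b),(c) over $R<|v|<R+1$. For any $\e>0$ and all large $R$, they give
\[
-\log\int_{|v|>R}f(t)\,dv\le
\begin{cases}(1+\e)\nu_\infty tR^\gamma,&t\ge t_0,\\ (1+\e)R^2/(2T),&t\ge t_1(\e).\end{cases}
\]
For $t\le t_1(\e)$ and $R$ large, the minimum in the statement equals $\nu_\infty tR^\gamma$. The conclusion follows.
\end{proof}

\subsection{The borderline cases}

\begin{proof}[Proof of Theorem \ref{opt}]
(a) The first claim follows from Corollary \ref{tail}(a). For the second, Theorem \ref{lower}(a) gives $\liminf_{t\to\infty}\mathcal E_a(t)\ge\int_{|v|\le\rho}Me^{a|v|^2}dv$ for every $\rho$, and the right side is unbounded in $\rho$.

(b) Put $U_p(t)=\int f(t)e^{\nu_\infty t|v|}\br v^pdv$. Then $\mathcal E_a(t)$ is finite if and only if $U_0(t)$ is. Here $\nu[f]\le\nu_\infty|v|+C$, so \eqref{duh} gives
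\[
e^{Ct}U_p(t)\ge m_p[f_0]+\int_0^t\!\!\int Q^+[f(\tau)]\,e^{\nu_\infty\tau|v|}\br v^p\,dv\,d\tau .
\]
Choose $r\ge1$ so that $\{|v|\le r\}$ carries at least half of the mass at all times. Keep only the collisions with $|v_2|\le r$, $|v_1|\ge2r$ and $|\hat u\cdot\omega|\le|u|^{-1/2}$. Their rate is at least $c\br{v_1}^{1/2}$. They satisfy $|v_1'-v_2|\ge|u|-1$, and so $|v_1'|\ge|v_1|-2r-1$.

The inner integral is therefore at least $cU_{p+1/2}(\tau)-C$, with constants depending on $p$ and $t$. So $U_p(t)<\infty$ implies both $m_p[f_0]<\infty$ and $U_{p+1/2}(\tau)<\infty$ for some $\tau\in(0,t)$. By induction, $U_0(t)<\infty$ would make all moments of $f_0$ finite.

(c) Take $K$ and $\delta$ from Lemma \ref{spread} with $\theta=1/a$. For large $R$, the function $e^{-a|v|^2/4}\one_{R\le|v|\le R/\delta}$ has arbitrarily small mass and energy. It is thus bounded above by some bounded, compactly supported $f_0\in\mathcal P_T$. Since $\gamma<2$, Theorem \ref{lower}(b) gives \eqref{gl} on this annulus for $0\le t\le t_0$, if $R$ is large. Lemma \ref{spread} then gives $f(t_0,v)\ge Ke^{-a|v|^2/2}$ for all $|v|\ge R$. By \eqref{duh}, $f(t,v)\ge Ke^{-a|v|^2/2-Ct\br v^\gamma}$ for $t\ge t_0$ and $|v|\ge R$.

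(d) We use the very hard particle model, solved by Ernst and Hendriks \cite{EH}. Let $d=2$, $T=\frac12$, $B_3=0$, $\gamma_2=2$ and $b_2(r)=\frac12|r|\sqrt{1-r^2}$. Then $\nu_\infty=1=1/(2T)$. Consider radial functions $f=\pi^{-1}F(t,|v|^2)$. Let $x=|v_1|^2$ and $y=|v_2|^2$, and let $\psi$ be the angle between $v_1$ and $v_2$. A collision rotates $u$ by an angle $\chi\in(-\pi,\pi)$ with density $\frac14|\sin\chi|$. With suitable orientations,
\[
|v_1'|^2-|v_2'|^2=(x-y)\cos\chi+2\sqrt{xy}\,\sin\psi\sin\chi,\qquad|u|^2=x+y-2\sqrt{xy}\cos\psi .
\]
The symmetry $\psi\mapsto\pi-\psi$ lets us replace $|u|^2$ by $x+y$. The pair $(\cos\chi,\sin\psi\sin\chi)$ consists of two coordinates of a uniform point of $\Sp^2$. So $|v_1'|^2$ is uniform on $[0,x+y]$, and \eqref{eq} becomes
\[
\partial_tF(x)=\int_x^\infty(F*F)(y)\,dy-(x+1)F(x).
\]
For the Laplace transform $L(t,p)$ of $F$, this reads $\partial_tL-\partial_pL+L=(1-L^2)/p$. Direct substitution shows that
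\[
L(t,p)=\frac{p+t+2+(p-1)e^{-t}}{(p+1)(p+t+2)-e^{-t}}
\]
is a solution, with $L(t,0)=-\partial_pL(t,0)=1$. Its poles are $-\lambda_1(t)$ and $-\lambda_2(t)$, where $0<\lambda_1<1<\lambda_2$. At $p=-\lambda_i$ the numerator equals $e^{-t}\lambda_i^2/(1-\lambda_i)$, so both residues $A_i(t)$ are positive. Thus $F=A_1e^{-\lambda_1x}+A_2e^{-\lambda_2x}$ defines a solution with datum in $\mathcal P_{1/2}$. For $t=2$, $\kappa=\frac12$ and $\lambda_1(2)<a<1$, we get $\mathcal E_a(2)=\int f(2,v)e^{a|v|^2}dv=\infty$.
\end{proof}

\end{document}
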